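\documentclass[a4paper]{article}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CURL}{CURL}
\DeclareMathOperator{\DIV}{DIV}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathfrak T}
\newcommand{\K}{\mathsf K}
\newcommand{\RE}{R_{\E}}
\newcommand{\RF}{R_{\F}}
\newcommand{\DE}{\widetilde R^c_{\E}}
\newcommand{\DF}{\widetilde R^c_{\F}}
\newcommand{\aE}{a_{\E}}
\newcommand{\aF}{a_{\F}}
\newcommand{\fo}{\underline f}
\newcommand{\pO}{\partial\Omega}
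\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\widehat\omega}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Optimal Error Estimates for Compatible Discrete Operator Schemes\\ for No-Slip Stokes Flows on Polyhedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cell-based Compatible Discrete Operator schemes approximate the Stokes equations with one vorticity unknown per edge, one flux per face and one pressure per cell. We analyze them under the no-slip condition, on Lipschitz polyhedra of any topology and on polyhedral meshes that need not be quasi-uniform. For every square-integrable load, the velocity converges with order one, and the vorticity and the cell means of the pressure converge with order one half. We exhibit meshes on which no discrete Hodge operators with the usual consistency property do better for the vorticity. We then construct a wall-adapted Hodge operator, still cellwise, symmetric and positive definite, which gives order one for all three fields as soon as the velocity is in $H^2$. The estimates are insensitive to the irrotational part of the load. The construction extends to mixed boundary conditions and, on tetrahedra, to every polynomial degree.
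\end{abstract}

\section{Introduction}

A Compatible Discrete Operator (CDO) scheme represents fields by their integrals over mesh entities. Differential operators become incidence matrices, and all the approximation is carried by discrete Hodge operators, which connect a primal mesh to a dual mesh \cite{BE14}. Bonelle and Ern \cite{BE15} introduced such schemes for the Stokes equations in curl formulation. They proved stability and first-order convergence for smooth solutions on polyhedral meshes, for a simply connected domain with connected boundary. Their boundary conditions prescribe either the normal velocity and the tangential vorticity, or the tangential velocity and the pressure. They list more general boundary conditions and topologies as future work.

We consider the condition that holds at a solid wall. Let $\Omega\subset\R^3$ be a bounded connected Lipschitz polyhedron with outward normal $\nu$. Given a load $\fo\in L^2(\Omega)^3$, the velocity $u\in H^1_0(\Omega)^3$, the vorticity $\omega$ and the zero-mean pressure $p\in L^2(\Omega)$ solve
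\begin{equation}\label{stokes}
\omega=\curl u,\qquad \curl\omega+\nabla p=\fo,\qquad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pO .
\end{equation}
The normal part of the boundary condition is essential for this formulation and the tangential part is natural. As a result, the discrete spaces no longer form a complex.

For the boundary conditions of \cite{BE15}, polyhedral theory has advanced considerably. There are pressure-robust schemes of arbitrary order \cite{BDDD}, consistency estimates under minimal regularity \cite{CDL}, and convergence results for the Navier--Stokes equations \cite{DDHP}. For the no-slip condition, the natural finite element method loses half an order on the vorticity. Arnold, Falk and Gopalakrishnan \cite{AFG} analyzed this on convex polygons. Two-dimensional remedies modify the formulation by stabilization \cite{AB} or add harmonic functions to the vorticity space \cite{DSS}. In three dimensions, the closest work is that of Hiptmair, Yu and Yu \cite{HYY}. For elements of degree $k$ on quasi-uniform tetrahedral meshes, they prove order $k-\frac12$ in the energy norm on domains of any topology, and order $k$ in $L^2$ on convex domains. A Nitsche method with velocities in $H(\curl)$ is studied in \cite{BTZ}.

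We prove the following for the cell-based schemes, with no assumption of convexity, trivial topology or quasi-uniformity.
\begin{itemize}
\item For \emph{every} load in $L^2$, the vorticity error is $O(h^{1/2})$ and the velocity error is $O(h)$ (Theorem~\ref{thm:rough}).
\item The classical design conditions on the Hodge operators cannot give more than $h^{1/2}$ for the vorticity, even for smooth solutions (Theorem~\ref{thm:lower}). The first-order estimate of \cite{BE15} therefore fails under the no-slip condition.
\item A different consistency condition, which changes neither the unknowns nor the cellwise assembly, gives order $s$ for all fields when $u\in H^{1+s}$, $\frac12<s\le1$ (Theorem~\ref{thm:main}). This is the main result.
\item The same idea handles mixed boundary conditions, and it raises the order $k-\frac12$ of \cite{HYY} to $k$ for a modified finite element method (Theorems~\ref{thm:mixed} and~\ref{thm:high}).
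\end{itemize}
The idea is that on a flat wall the vorticity determines the whole velocity gradient: $\nabla u=(\omega\times\nu)\otimes\nu$. The leading consistency error can thus be written in terms of $\omega$ and moved into the Hodge operator that acts on $\omega$. What remains vanishes on the wall and is controlled by Hardy's inequality. Expanding the flow at the wall is also the principle behind the finite difference wall-vorticity formulas that go back to Thom \cite{Thom}. We take the commutator form of the consistency error from \cite{BE14,BE15}, the use of a discrete Caccioppoli inequality from \cite{HYY}, and the testing of the load against a divergence-preserving reconstruction from Linke \cite{Linke}.

Polyhedral schemes built on the vector Laplacian, such as \cite{DL}, accommodate the no-slip condition directly, but they carry full velocity vectors as unknowns. They are outside our scope.

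Section~\ref{sec:cdo} sets up the discrete framework and the new Hodge operator. Section~\ref{sec:scheme} contains the scheme and its analysis. The lower bound is in Section~\ref{sec:lower} and the two extensions are in Section~\ref{sec:ext}.

\section{The CDO framework}\label{sec:cdo}

\subsection{Meshes and degrees of freedom}

The primal mesh has vertices $x_v$, straight edges $e$, planar faces $f$ and polyhedral cells $c$, with barycenters $x_e,x_f,x_c$. We assume that the tetrahedra $[x_v,x_e,x_f,x_c]$, $x_v\in e\subset f\subset c$, form a conforming shape-regular mesh $\T$ of $\Omega$. Each cell then contains a bounded number of them, all of size comparable to its diameter $h_c$. Let $h=\max h_c$, and let $\hat c$ be the union of the tetrahedra that touch $c$.

We write $\|\cdot\|_X$ and $(\cdot,\cdot)_X$ for the norm and product of $L^2(X)$, and omit $X=\Omega$. The cellwise mean is denoted by $\pi$. The constants in $\lesssim$ depend only on $\Omega$, on shape regularity, on the constants in \eqref{stab} below, and on the Sobolev index in use.

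The boundary is a union of closed planar polygons $\Gamma_1,\dots,\Gamma_J$ with normals $\nu_j$. Set
\[
d=\dist(\cdot,\pO),\qquad d_j=\dist(\cdot,\Gamma_j),\qquad \rho_c=d(x_c)+h_c ,
\]
and choose $j(c)$ with $d_{j(c)}(x_c)=d(x_c)$. On $c$ we have
\begin{equation}\label{weights}
d_{j(c)}\le\rho_c,\qquad \frac{h_c}{\rho_c}\lesssim\frac h{d_{j(c)}+h}\le\frac h{d+h}.
\end{equation}

Let $\E$ and $\F$ be the spaces of real arrays indexed by oriented edges and faces. The de Rham maps are $(\RE y)_e=\int_e y\cdot t_e$ and $(\RF y)_f=\int_f y\cdot n_f$. The incidence matrices satisfy $\CURL\RE=\RF\curl$, $(\DIV\RF y)_c=\int_c\dv y$ and $\DIV\CURL=0$. For $\tau\in\E$ and $g\in\F$, put
\[
\tn\tau_c^2=h_c\sum_{e\subset c}\tau_e^2,\qquad \tn g_c^2=h_c^{-1}\sum_{f\subset c}g_f^2,\qquad
\tn\cdot^2=\sum_c\tn\cdot_c^2,\qquad \tn g_\rho^2=\sum_c\rho_c^2\tn g_c^2 .
\]
Then $\tn{\CURL\tau}_c\lesssim h_c^{-1}\tn\tau_c$. If $y\in H^1(\Omega)^3$ and $\curl y$ is piecewise $H^1$ on $\T$, then $\RE y$ is well defined, the commuting property holds, and
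\begin{equation}\label{edge}
\tn{\RE y}_c\lesssim\|y\|_c+h_c\|\nabla y\|_c+h_c^2\|\nabla_\T\curl y\|_c ,
\end{equation}
where $\nabla_\T$ is the broken gradient. This is \cite[Lemma 4.7]{ABDG} combined with scaling.

In a cell $c$, the dual edge of $f$ is the segment $[x_c,x_f]$. The dual face of $e$ consists of the two triangles $[x_e,x_f,x_c]$ with $e\subset f\subset c$. They inherit the orientations of $f$ and $e$. Let $\DF y$ be the array of circulations of $y$ along the dual edges of $c$, and $\DE y$ the array of its fluxes across the dual faces. For constant vectors $q,q'$, one has $\RE q'\cdot\DE q=|c|\,q\cdot q'$ \cite{BE14}; dot products of arrays are taken over the entities of $c$.

Let $y$ be continuous and piecewise affine on $\T$, or in $H^2(\Omega)^3$, with $y\times\nu=0$ on $\pO$. Stokes' formula on the dual faces gives
\begin{equation}\label{dual}
\sum_c\tau\cdot\DE\curl y=\sum_c\CURL\tau\cdot\DF y\qquad\forall\tau\in\E .
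\end{equation}
Indeed, the sides $[x_e,x_c]$ cancel inside each cell, and the sides $[x_e,x_f]$ either cancel between two cells or lie on $\pO$.

\subsection{Discrete Hodge operators}

We use symmetric cell matrices $H^c_\E$ and $H^c_\F$, which define the forms $\aE(\sigma,\tau)=\sum_c\tau\cdot H^c_\E\sigma$ and $\aF(v,g)=\sum_cg\cdot H^c_\F v$. They are assumed to be uniformly stable,
\begin{equation}\label{stab}
\tau\cdot H^c_\E\tau\simeq\tn\tau_c^2,\qquad g\cdot H^c_\F g\simeq\tn g_c^2 .
\end{equation}
The face operator has the usual consistency property: $H^c_\F\RF b=\DF b$ for all $b\in\R^3$. For an affine field $y$ with gradient $A$, the commutator
\[
D_cA:=H^c_\F\RF y-\DF y
\]
therefore depends only on $A$, and $|g\cdot D_cA|\lesssim h_c\|A\|_c\tn g_c$.

\begin{definition}[Consistency of the edge operator]
The Hodge operators are \emph{admissible} if, in addition, there are linear maps $N_c:\R^3\to\R^{3\times3}$ of norm at most one such that
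\begin{equation}\label{cons}
\tau\cdot H^c_\E\RE q=\tau\cdot\DE q+\CURL\tau\cdot D_c(N_cq)\qquad\forall q\in\R^3,\ \forall\tau .
\end{equation}
They are \emph{classical} if $N_c=0$. They are \emph{wall-adapted} if $N_cq=(q\times\nu_{j(c)})\otimes\nu_{j(c)}$.
\end{definition}

The classical case is the design condition of \cite{BE14,BE15}. For any choice of $N_c$, an edge operator is obtained by the usual sum of a consistent and a stabilizing part. Define $M_c\tau\in\R^3$ by requiring that $|c|\,q\cdot M_c\tau$ equal the right-hand side of \eqref{cons} for all $q$, and set
\begin{equation}\label{explicit}
\tau\cdot H^c_\E\sigma=|c|\,M_c\sigma\cdot M_c\tau+\beta h_c\,(\sigma-\RE M_c\sigma)\cdot(\tau-\RE M_c\tau),
\end{equation}
with any fixed $\beta>0$. Since $\CURL\RE q=0$, we have $M_c\RE q=q$, which gives \eqref{cons}. Moreover $\|M_c\tau\|_c\lesssim\tn\tau_c$, which together with the triangle inequality gives \eqref{stab}.

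\begin{remark}[Cartesian cells]
If $c$ is a rectangular box with a face parallel to $\Gamma_{j(c)}$, the shear field $(N_cq)(x-x_c)$ has zero fluxes and zero dual circulations. The classical and wall-adapted conditions then coincide.
\end{remark}

\subsection{Flux reconstruction}

For $g\in\F$, let $Lg|_c$ be the lowest-order Raviart--Thomas field on the submesh of $c$ that has the least $L^2$ norm among those with normal component $g_f/|f|$ on each face and constant divergence. Then $Lg\in H(\dv;\Omega)$, $\RF Lg=g$ and $\dv Lg=(\DIV g)_c/|c|$ on $c$.

Routing the fluxes along a spanning tree of the tetrahedra of $c$ shows $\|Lg\|_c\lesssim\tn g_c$, and the converse bound is an inverse trace inequality. Also $L\RF b=b$ for constant $b$, because $b$ is orthogonal to solenoidal fields with zero normal trace. Finally, integrating by parts against $b\cdot(x-x_c)$ gives
\begin{equation}\label{mean}
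(b,Lg)_c=g\cdot\DF b=g\cdot H^c_\F\RF b .
\end{equation}

\begin{lemma}[Consistency of the reconstruction]
For $y\in H^1(\Omega)^3$ and $g\in\F$,
\begin{equation}\label{La}
\|y-L\RF y\|_c\lesssim h_c\|\nabla y\|_c,\qquad |g\cdot H^c_\F\RF y-(y,Lg)_c|\lesssim h_c\|\nabla y\|_c\tn g_c .
\end{equation}
Let $\zeta\in H(\dv;\Omega)$ be solenoidal. Set $\mu_c=h_c\|\nabla\zeta\|_c$ if $\zeta\in H^1(\Omega)^3$, or $\mu_c=\|\zeta\|_c$ if $\zeta$ is piecewise constant on $\T$. Then
\begin{equation}\label{Lb}
|(y,\zeta-L\RF\zeta)|\lesssim\sum_c\big(h_c\|\nabla y\|_c+h_c^{1/2}\|y\|_{\partial c\cap\pO}\big)\mu_c .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_c$ and $y_f$ be the cell and face means of $y$. Both left-hand sides in \eqref{La} vanish for constant $y$, and $\tn{\RF(y-y_c)}_c\lesssim h_c\|\nabla y\|_c$. This proves \eqref{La}.

The field $r=\zeta-L\RF\zeta$ is solenoidal and has zero flux through every face. It satisfies $\|r\|_c+h_c^{1/2}\|r\cdot n_c\|_{\partial c}\lesssim\mu_c$, where $n_c$ is the outward normal of $c$. Hence $\int_cr=\sum_{f\subset c}m_{fc}$, with $m_{fc}=\int_f(r\cdot n_c)(x-x_f)$ and $|m_{fc}|\lesssim h_c^{3/2}\mu_c$. The two moments attached to an interior face are opposite, so
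\[
(y,r)=\sum_c(y-y_c,r)_c+\sum_c\sum_{f\subset c}(y_c-y_f)\cdot m_{fc}+\sum_{f\subset\pO}y_f\cdot m_{fc}.
\]
It remains to use $|y_c-y_f|\lesssim h_c^{-1/2}\|\nabla y\|_c$ and $|y_f|\lesssim h_c^{-1}\|y\|_f$.
\end{proof}

\section{Cell-based pressure schemes with no-slip conditions}\label{sec:scheme}

\subsection{Discrete system}

Let $\F_0$ consist of the fluxes that vanish on $\pO$, and let $\Z=\F_0\cap\ker\DIV$. The scheme seeks $\omega_h\in\E$, $u_h\in\Z$ and a cellwise constant $p_h$ with zero mean such that
\begin{equation}\label{scheme}
\begin{aligned}
\aE(\omega_h,\tau)-\aF(u_h,\CURL\tau)&=0&&\forall\tau\in\E,\\
\aF(\CURL\omega_h,v)-(p_h,\dv Lv)&=(\fo,Lv)&&\forall v\in\F_0 .
\end{aligned}
\end{equation}
Mass is conserved in each cell, and the second line is a momentum balance along each interior dual edge. The Hodge operators are admissible throughout this section.

Adding $\nabla\psi$, with $\psi\in H^1(\Omega)$ of zero mean, to the load adds $\psi$ to $p$ and $\pi\psi$ to $p_h$, and changes nothing else. Let $\mathbb P$ be the $L^2$ projection onto solenoidal fields with zero normal trace. All errors measured below are unchanged when $\fo$ is replaced by $\mathbb P\fo$, so it suffices to prove the estimates with $\|\fo\|$ in place of $\|\mathbb P\fo\|$.

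Define the discrete curl $\K:\F\to\E$ by $\aE(\K v,\tau)=\aF(v,\CURL\tau)$ for all $\tau\in\E$. Then $\omega_h=\K u_h$, and $\aE(\K u_h,\K v)=(\fo,Lv)$ for all $v\in\Z$.

\subsection{Stability and well-posedness}

We use the shrinking maps of a Lipschitz domain; see \cite{EG}, where they are also combined with mollification. There are $\theta\in C_c^\infty(\R^3)^3$ and $t_0,\kappa_0>0$ with the following properties. First, $\theta\cdot\nu\le-\kappa_0$ a.e.\ on $\pO$. Second, for $0<t\le t_0$, the map $\Phi_t=\mathrm{id}+t\theta$ is a diffeomorphism of $\R^3$, close to the identity in $C^1$, with $\Phi_t(\Omega)\subset\{x\in\Omega:d(x)\ge\kappa_0t\}$. We fix $t=t_0h/\operatorname{diam}\Omega$.

\begin{lemma}[Smoothing and Poincar\'e inequality]\label{lem:smooth}
For each $v\in\Z$, there is a solenoidal field $Sv\in H^1_0(\Omega)^3$ such that
\[
\|\nabla Sv\|+h^{-1}\|Lv-Sv\|\lesssim\tn{\K v}.
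\]
In particular, $\tn v\lesssim\tn{\K v}$.
\end{lemma}

\begin{proof}
Extend $w=Lv$ by zero. It is solenoidal in $\R^3$ and piecewise constant on $\T$. Let $\delta=mh$, with $m\ge1$ to be fixed; until then, constants do not depend on $m$. Let $z\in H^2(\R^3)^3$ solve $z-\delta^2\Delta z=w$, and put
\[
X^2=\|w-z\|_{\R^3}^2+\delta^2\|\nabla z\|_{\R^3}^2 .
\]
Then $\dv z=0$ and $(z,w-z)_{\R^3}=\delta^2\|\nabla z\|_{\R^3}^2$.

The field $y=\delta^2\curl z$ satisfies $\curl y=w-z$, $\|y\|\le\delta X$ and $\|\nabla y\|\le X$. By \eqref{edge}, $\sigma=\RE y$ satisfies $\tn\sigma\lesssim\delta X$. Set $g=\CURL\sigma=v-\RF z$. In $\Omega$ we have $Lg=(w-z)+(z-L\RF z)$, so \eqref{La} gives
\[
\tn g\lesssim X,\qquad \|w-z\|\lesssim\tn g+\delta\|\nabla z\| .
\]
Write $\Omega'=\R^3\setminus\overline\Omega$. Since $w=0$ in $\Omega'$,
\begin{equation}\label{gaff}
\begin{gathered}
\aE(\K v,\sigma)=\aF(v,g)=\aF(g,g)+\delta^2\|\nabla z\|_{\R^3}^2+\|z\|_{\Omega'}^2+r,\\
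r=\big[\aF(\RF z,g)-(z,Lg)\big]+(z,z-L\RF z).
\end{gathered}
\end{equation}
Integrating $\dv(\theta|z|^2)$ over $\Omega'$ and using $\|z\|_{L^6(\R^3)}\lesssim\|\nabla z\|_{\R^3}$, we get
\[
\|z\|_{\pO}^2\lesssim\|z\|_{\Omega'}\|\nabla z\|_{\R^3}\le X^2/\delta .
\]
As $h\|\nabla z\|\le X/m$, the bounds \eqref{La} and \eqref{Lb} yield $|r|\lesssim X^2/m$. The other three terms on the right of \eqref{gaff} add up to at least a constant times $X^2$. Hence $X^2\lesssim\delta X\tn{\K v}+X^2/m$. Fixing $m$ large gives $X\lesssim h\tn{\K v}$.

Let $\mathcal S$ be the contravariant Piola push-forward by $\Phi_t$, followed by mollification at radius $\kappa_0t/2$. Set $Sv=\mathcal Sw$. This field is smooth, solenoidal and compactly supported in $\Omega$. On $\R^3$, we have
\[
\|\mathcal S(w-z)\|+h\|\nabla\mathcal S(w-z)\|\lesssim\|w-z\|,\qquad
\|\mathcal Sz-z\|+h\|\nabla\mathcal Sz\|\lesssim h\|\nabla z\| .
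\]
In the second bound, the zeroth-order terms are supported in $\operatorname{supp}\theta$ and are controlled by $\|z\|_{L^6}$. Both right-hand sides are $\lesssim X$, which proves the first claim. The second follows from Poincar\'e's inequality for $Sv$.
\end{proof}

Thus $u_h$ and $\omega_h$ exist and are unique, whatever the topology of $\Omega$. So is $p_h$, because $\DIV$ maps $\F_0$ onto the cell arrays with zero sum.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $\varphi\ge0$ be $1$-Lipschitz and vanish on $\pO$, and set $\varphi_c=\varphi(x_c)+h_c$. Suppose that $\tau\in\E$ satisfies $|\aF(\CURL\tau,v)|\le\sum_cr_c\tn v_c$ for all $v\in\Z$. Then
\[
\sum_c\varphi_c^2\tn{\CURL\tau}_c^2\lesssim\tn\tau^2+\sum_c\varphi_c^2r_c^2 .
\]
\end{lemma}

\begin{proof}
The array $\sigma_e=\varphi(x_e)^2\tau_e$ vanishes on boundary edges, so $v=\CURL\sigma\in\Z$. For $e\subset c$, we have $|\varphi(x_e)^2-\varphi_c^2|\lesssim h_c\varphi_c$. Therefore $\tn{v-\varphi_c^2\CURL\tau}_c\lesssim\varphi_c\tn\tau_c$. Testing with $v$ and writing $g_c=\varphi_c\tn{\CURL\tau}_c$, we find
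\[
\sum_cg_c^2\lesssim\sum_c\big(g_c\tn\tau_c+\varphi_cr_c(g_c+\tn\tau_c)\big).
\]
Young's inequality concludes.
\end{proof}

\subsection{Error estimates}

We measure the error by
\[
\Err_\omega^2=\sum_c\big(\|\omega-\pi\omega\|_c^2+\tn{\omega_h-\RE(\pi\omega|_c)}_c^2\big),\qquad
\Err=\Err_\omega+\|u-Lu_h\|+\|\pi p-p_h\| .
\]
The quantity $\Err_\omega$ bounds the $L^2$ error of any stable cellwise reconstruction of $\omega_h$ that is exact on constants, such as $M_c\omega_h$.

\begin{theorem}[General estimate]\label{thm:gen}
For every $\Xi\in H^1(\Omega)^{3\times3}$,
\[
\Err\lesssim\|\nabla u-\Xi\|+h\|\nabla\Xi\|+h\|\mathbb P\fo\|+W,\qquad
W^2:=\sum_c\frac{h_c^2}{\rho_c^2}\,\|\nabla u-N_c\omega\|_c^2 .
\]
\end{theorem}

\begin{theorem}[Optimal convergence]\label{thm:main}
Let the Hodge operators be wall-adapted. If $u\in H^{1+s}(\Omega)^3$ with $\frac12<s\le1$, then
\[
\Err\lesssim h^s\|u\|_{H^{1+s}}+h\|\mathbb P\fo\| .
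\]
In particular, $\Err\lesssim h\|u\|_{H^2}$ when $u\in H^2(\Omega)^3$.
\end{theorem}

\begin{theorem}[Convergence for every load]\label{thm:rough}
For all admissible Hodge operators and all $\fo\in L^2(\Omega)^3$,
\[
\Err\lesssim h^{1/2}\|\mathbb P\fo\|,\qquad \|u-Lu_h\|\lesssim h\|\mathbb P\fo\| .
\]
\end{theorem}

Order one is the best that piecewise constant fields, such as $\pi\omega$ and $Lu_h$, can achieve.

\subsection{Proof of the general estimate}

\begin{lemma}[Error bound]\label{lem:err}
Let $\hw\in\E$ and $\widehat u\in\Z$. Set $\eps=\omega_h-\hw$ and $\Theta(\tau)=\aF(\widehat u,\CURL\tau)-\aE(\hw,\tau)$. Assume that
\begin{equation}\label{hyp}
|\Theta(\tau)|\le\eta\big(\tn\tau+\tn{\CURL\tau}_\rho\big)\quad\forall\tau\in\E,\qquad
|\aF(\CURL\eps,v)|\le\eta\tn{\K v}\quad\forall v\in\Z .
\end{equation}
Then $\tn\eps+\tn{u_h-\widehat u}\lesssim\eta$.
\end{lemma}

\begin{proof}
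Write $\eps=\K v+\tau$, with $v\in\Z$ and $\tau$ orthogonal to $\K\Z$ for $\aE$. Then $\aF(\CURL\tau,\cdot)$ vanishes on $\Z$. Lemma~\ref{lem:cacc} with $\varphi=d$ gives $\tn{\CURL\tau}_\rho\lesssim\tn\tau$. Moreover $\aE(\omega_h,\tau)=0=\aF(\widehat u,\CURL\tau)$. Hence
\[
\aE(\eps,\eps)=\aF(\CURL\eps,v)+\Theta(\tau)\lesssim\eta\tn\eps .
\]
Next let $w=u_h-\widehat u$. Let $\zeta\in\K\Z$ solve $\aF(\CURL\zeta,v)=\aF(w,v)$ for all $v\in\Z$. The Poincar\'e and Caccioppoli inequalities give $\tn\zeta+\tn{\CURL\zeta}_\rho\lesssim\tn w$. Therefore
\[
\aF(w,w)=\aF(w,\CURL\zeta)=\aE(\eps,\zeta)-\Theta(\zeta)\lesssim\eta\tn w .\qedhere
\]
\end{proof}

We now choose $\hw$ and $\widehat u$. Let $\operatorname{ax}$ be the linear map with $\curl y=\operatorname{ax}\nabla y$. Let $\mathcal I$ be the piecewise affine Scott--Zhang operator on $\T$ \cite{SZ}, which preserves zero boundary values. Put
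\[
\xi=\mathcal I(\operatorname{ax}\Xi),\qquad\hw=\RE\xi,\qquad\widehat u=\RF u,\qquad
\kappa_c=\|\nabla u-\Xi\|_{\hat c}+h_c\|\nabla\Xi\|_{\hat c},
\]
and $\kappa=\|\nabla u-\Xi\|+h\|\nabla\Xi\|$, so that $\sum_c\kappa_c^2\lesssim\kappa^2$.

Let $A_c$ and $q_c=\operatorname{ax}A_c$ be the means of $\nabla u$ and $\omega$ on $c$. Let $\ell_c$ be the affine field with gradient $A_c$ and the same mean on $c$ as $u$. Poincar\'e's inequality on $\hat c$ and the local stability of $\mathcal I$ give, for $y=u$ and for $y=\mathcal Iu$,
\begin{equation}\label{local}
h_c^{-1}\|y-\ell_c\|_c+\|\nabla y-A_c\|_c+\|\xi-q_c\|_c\lesssim\kappa_c,\qquad
\tn{\CURL\hw}_c\lesssim\|\nabla\xi\|_c\lesssim\|\nabla\Xi\|_{\hat c}.
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
For all $\tau\in\E$ and $z\in H^1_0(\Omega)^3$,
\begin{align}
|\Theta(\tau)|&\lesssim\sum_c\big(\kappa_c\tn\tau_c+h_c\|\nabla u-N_c\omega\|_c\tn{\CURL\tau}_c\big),\label{c1}\\
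|\aF(\RF z,\CURL\tau)|&\lesssim\|\nabla z\|\,\tn\tau,\label{c2}\\
|\aF(\RF z,\CURL\hw)-(\curl z,\xi)|&\lesssim\sum_ch_c\|\nabla z\|_c\|\nabla\Xi\|_{\hat c}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{dual} with $y=\mathcal Iu$,
\[
\Theta(\tau)=\sum_c\Big[\CURL\tau\cdot\big(H^c_\F\RF u-\DF y\big)-\tau\cdot\big(H^c_\E\RE\xi-\DE\curl y\big)\Big].
\]
In the term of cell $c$, replace $u$ and $y$ by $\ell_c$, and replace $\xi$ and $\curl y$ by $q_c$. By \eqref{local} and trace and inverse inequalities, this changes the term by $O(\kappa_c\tn\tau_c)$. By \eqref{cons}, what is left is exactly
\[
\CURL\tau\cdot D_c(A_c-N_cq_c).
\]
Since $A_c-N_cq_c$ is the mean of $\nabla u-N_c\omega$ on $c$, \eqref{c1} follows.

This argument used only $u\in H^1_0(\Omega)^3$ and $\omega=\curl u$. Applied to $z$ with $\Xi=0$, it gives \eqref{c2}.

For \eqref{c3}, let $\zeta=\curl\xi$. This field is solenoidal and piecewise constant, and $\CURL\hw=\RF\zeta$. By \eqref{La} we may replace $\aF(\RF z,\RF\zeta)$ by $(z,L\RF\zeta)$, and then by \eqref{Lb} by $(z,\zeta)=(\curl z,\xi)$. Both steps cost at most a constant times the right-hand side of \eqref{c3}.
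\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\eta=\kappa+h\|\fo\|+W$. Up to a constant, the first condition in \eqref{hyp} follows from \eqref{c1}. For $v\in\Z$ we have $(\fo,Sv)=(\omega,\curl Sv)$, and so
\[
\aF(\CURL\eps,v)=(\fo,Lv-Sv)+\big[(\omega,\curl Sv)-\aF(\CURL\hw,\RF Sv)\big]-\aF(\CURL\hw,v-\RF Sv).
\]
Lemma~\ref{lem:smooth} bounds the first term by $h\|\fo\|\tn{\K v}$. The bracket is $\lesssim\kappa\tn{\K v}$, by \eqref{c3} and $\|\omega-\xi\|\lesssim\kappa$. So is the last term, because $\tn{v-\RF Sv}\lesssim h\tn{\K v}$ by Lemma~\ref{lem:smooth} and \eqref{La}. Lemma~\ref{lem:err} now gives $\tn\eps+\tn{u_h-\RF u}\lesssim\eta$. The bounds on the vorticity and the velocity follow from \eqref{local}, \eqref{La} and $\|\nabla u\|\lesssim\|\fo\|$.

For the pressure, take $z\in H^1_0(\Omega)^3$ with $\dv z=p_h-\pi p$ and $\|\nabla z\|\lesssim\|p_h-\pi p\|$. Test \eqref{scheme} with $\RF z$ and \eqref{stokes} with $z$. Since $\dv L\RF z=\dv z$,
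\[
\|p_h-\pi p\|^2=\aF(\CURL\eps,\RF z)+\big[\aF(\CURL\hw,\RF z)-(\omega,\curl z)\big]+(\fo,z-L\RF z).
\]
By \eqref{c2}, \eqref{c3} and \eqref{La}, the right-hand side is $\lesssim\eta\|\nabla z\|$.
\end{proof}

\subsection{Proof of optimal convergence}

We need a Hardy inequality for functions that vanish on a single polygon. The argument for $s=1$ is that of Haj\l asz \cite{Haj}.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $\frac12<s\le1$, and let $G\in H^s(\Omega)$ vanish on $\Gamma_j$. Then $\|G/(d_j+h)\|\lesssim h^{s-1}\|G\|_{H^s}$. If $s=1$, then $\|G/d_j\|\lesssim\|G\|_{H^1}$.
\end{lemma}

\begin{proof}
Extend $G$ to $H^s(\R^3)$. Let $B$ be a ball centered on $\Gamma_j$ with radius $\delta\lesssim1$, and let $G_B$ be the mean of $G$ on $B$. The set $B\cap\Gamma_j$ has area $\gtrsim\delta^2$, and $G-G_B$ equals $-G_B$ on it. The scaled trace and Poincar\'e inequalities on $B$ therefore give
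\[
\|G\|_B\lesssim\delta^s|G|_{H^s(B)},\qquad\text{and, if }s=1,\qquad|G_B|\lesssim\delta\,|B|^{-1}\int_B|\nabla G| .
\]
Covering $\{d_j<\delta\}$ by such balls with bounded overlap, we get $\|G\|_{\{d_j<\delta\}}\lesssim\delta^s\|G\|_{H^s}$. For $s<1$, sum these bounds over $\delta=2^ih$, $i\ge0$, with weights $\delta^{-1}$.

For $s=1$ and $x\in\Omega$, center $B$ at the point of $\Gamma_j$ nearest to $x$ and take $\delta=2d_j(x)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Both $|G(x)-G_B|$ and $|G_B|$ are $\lesssim d_j(x)\,\mathcal M|\nabla G|(x)$ for a.e.\ $x$, and $\mathcal M$ is bounded on $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H^s$ is the real interpolation space between $L^2$ and $H^1$, there is $\Xi$ with $\kappa\lesssim h^s\|u\|_{H^{1+s}}$.

On $\Gamma_j$ the tangential derivatives of $u$ vanish, so $\nabla u=a\otimes\nu_j$ for some vector $a$. There $a\cdot\nu_j=\dv u=0$ and $\omega=\nu_j\times a$, whence $a=\omega\times\nu_j$. Thus
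\[
G_j=\nabla u-(\omega\times\nu_j)\otimes\nu_j\in H^s(\Omega)^{3\times3}
\]
vanishes on $\Gamma_j$. By \eqref{weights} and Lemma~\ref{lem:hardy},
\[
W\lesssim h\sum_j\|G_j/(d_j+h)\|\lesssim h^s\|u\|_{H^{1+s}} .
\]
Now apply Theorem~\ref{thm:gen}. For $s=1$, note that $\mathbb P\fo=\mathbb P\curl\omega$.
\end{proof}

\subsection{Proof of convergence for every load}

We use the solvability of the $L^r$ regularity problem for the Stokes system in bounded Lipschitz domains \cite[Chapter 9]{MW}. There is $r\in(2,3]$, depending on $\Omega$, with the following property. If $w$ is the weak solution of the Stokes system with zero load and boundary value $g\in W^{1,r}(\pO)^3$, where $\int_{\pO}g\cdot\nu=0$, then the nontangential maximal function $(\nabla w)^*$ satisfies $\|(\nabla w)^*\|_{L^r(\pO)}\lesssim\|g\|_{W^{1,r}(\pO)}$.

\begin{lemma}[Regularity]\label{lem:reg}
Fix $\alpha\in(\frac1r,\frac12)$. Then $\|d^\alpha\nabla^2u\|\lesssim\|\fo\|$, and $\|\nabla u\|_{\{d<\delta\}}\lesssim\delta^{1/2}\|\fo\|$ for all $\delta>0$.
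\end{lemma}

\begin{proof}
Let $\|\fo\|=1$. Write $u=u_1+w$, where $u_1$ is the Stokes volume potential of $\fo$. Then $\|u_1\|_{H^2(\Omega)}\lesssim1$, so the trace of $u_1$ is bounded in $W^{1,4}(\pO)$. Hence $\|(\nabla w)^*\|_{L^r(\pO)}\lesssim1$. The second claim follows for $w$ from this bound, and for $u_1$ from the trace inequality on strips.

Let $d_*\ge d$ be the distance to the edges of $\Omega$. H\"older's inequality gives
\[
\|\nabla w\|_{\{d_*<\delta\}}^2\lesssim\delta\int_{\pO\cap\{d_*<C\delta\}}|(\nabla w)^*|^2\lesssim\delta^{2-2/r},\qquad
\|\nabla u_1\|_{\{d_*<\delta\}}^2\lesssim\delta^{4/3}\|\nabla u_1\|_{L^6}^2\lesssim\delta^{2-2/r}.
\]
Cover $\{\delta<d_*<2\delta\}$ by balls whose radius is a small multiple of $\delta$, so that each doubled ball meets $\pO$ in at most a flat piece. The local $H^2$ estimates for the Stokes system, in the interior and at a flat boundary \cite[Chapter IV]{Galdi}, give
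\[
\|\nabla^2u\|_{\{\delta<d_*<2\delta\}}\lesssim\delta^{-1}\|\nabla u\|_{\{d_*<3\delta\}}+1\lesssim\delta^{-1/r}.
\]
Multiply by $\delta^\alpha$ and sum over dyadic $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $\|\fo\|=1$ and $d_h=d+h$. Take $\Xi=(\nabla u)\circ\Phi_t$. We have $d\circ\Phi_{t'}\simeq d+t'$ for $0<t'\le t$. Lemma~\ref{lem:reg} then gives $\|d_h^\alpha\nabla\Xi\|\lesssim1$ and $\|\nabla u-\Xi\|\lesssim\int_0^t(t')^{-\alpha}\,dt'$. Summing the strip bound of that lemma dyadically, we arrive at
\begin{equation}\label{bounds}
\kappa\lesssim h^{1-\alpha}\lesssim h^{1/2},\qquad\|d_h^\alpha\nabla\Xi\|+\|d_h^{-\alpha}\nabla u\|\lesssim1,\qquad\|d_h^{-1}\nabla u\|\lesssim h^{-1/2}.
\end{equation}
By \eqref{weights}, $W\lesssim h^{1/2}$. Theorem~\ref{thm:gen} and its proof give $\Err+\tn\eps\lesssim h^{1/2}$.

The map $\fo\mapsto Lu_h-u$ is self-adjoint on $L^2(\Omega)^3$. To bound its norm, it is enough to show that $|(\fo,Lu_h-u)|\lesssim h$. We have
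\[
(\fo,Lu_h)=\aE(\omega_h,\omega_h),\qquad(\fo,u)=\|\omega\|^2,\qquad\aF(\RF u,\CURL\omega_h)=(\fo,L\RF u).
\]
Substituting $\omega_h=\hw+\eps$ yields
\begin{gather*}
(\fo,Lu_h-u)=2(\fo,L\RF u-u)+\aE(\eps,\eps)+Y-2\Theta(\eps),\\
Y=\aE(\hw,\hw)-2\aF(\RF u,\CURL\hw)+\|\omega\|^2 .
\end{gather*}
The first two terms are $O(h)$.

To bound $Y$, let $Q=\sum_ch_c\|\nabla u\|_c\|\nabla\Xi\|_{\hat c}$. Since $d_h$ is comparable to a constant on each $\hat c$, \eqref{bounds} gives $Q\lesssim h$. By \eqref{cons}, $\RE q\cdot H^c_\E\RE q=\|q\|_c^2$ for constant $q$. Subtracting the cell mean of $\xi$, we deduce
\[
|\aE(\hw,\hw)-\|\xi\|^2|\lesssim\sum_ch_c\|\xi\|_c\|\nabla\xi\|_c\lesssim Q+\kappa^2 .
\]
By \eqref{c3}, $\aF(\RF u,\CURL\hw)=(\omega,\xi)+O(Q)$. Hence $Y=\|\xi-\omega\|^2+O(h)=O(h)$.

To bound $\Theta(\eps)$, apply Lemma~\ref{lem:cacc} to $\eps$ with $\varphi=\min(d,h^{1/2}d^\alpha)$, which is $1$-Lipschitz. By \eqref{scheme} and \eqref{local}, we may take $r_c\simeq\|\fo\|_c+\|\nabla\Xi\|_{\hat c}$. On $\hat c$,
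\[
\varphi_c\lesssim h^{1/2}d_h^\alpha,\qquad h_c/\varphi_c\lesssim h\,d_h^{-1}+h^{1/2}d_h^{-\alpha}.
\]
With \eqref{bounds}, the first inequality gives $\sum_c\varphi_c^2\tn{\CURL\eps}_c^2\lesssim h$, and the second gives $\sum_c(h_c/\varphi_c)^2\|\nabla u\|_c^2\lesssim h$. Then \eqref{c1} and the Cauchy--Schwarz inequality yield $|\Theta(\eps)|\lesssim h$.
\end{proof}

\section{A lower bound for classical Hodge operators}\label{sec:lower}

Let $\Omega=(0,1)^3$ be divided into equal cubes. Split each cube into five tetrahedra in the usual checkerboard pattern. Then split each tetrahedron that has a face on $\{x_3=0\}$ into three, using the barycenter of that face. These meshes are conforming, shape-regular and quasi-uniform.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $u\in C^2(\overline\Omega)^3$ solve \eqref{stokes}, and assume that $\omega(x_0)\ne0$ at an interior point $x_0$ of the bottom face. On the above meshes, for all classical Hodge operators and all small $h$, we have $\Err_\omega\ge c_0h^{1/2}$, with $c_0>0$ independent of $h$.
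\end{theorem}

An example is $u=\curl(x_3^2\psi\,e_1)$, where $\psi$ is a smooth bump around $x_0$.

\begin{proof}
Write $w_\tau$ for the Whitney field of $\tau\in\E$. For an edge $IJ$, let $w_{IJ}=\lambda_I\nabla\lambda_J-\lambda_J\nabla\lambda_I$ be the basis function, where the $\lambda$'s are the hat functions. On a tetrahedron $c$, the integral $\int_cw_{IJ}=\frac{|c|}4\nabla(\lambda_J-\lambda_I)$ is the area vector of the dual face. For $v\in\Z$, the field $Lv$ is constant on each cell. Consistency thus determines the quantities
\[
\tau\cdot H^c_\E\RE q=(q,w_\tau)_c,\qquad\aF(v,\CURL\tau)=(Lv,\curl w_\tau)\quad(v\in\Z)
\]
independently of the choice of classical operators.

The vector $q=\omega(x_0)$ is horizontal. After a reflection, we may assume $q\cdot(1,1,0)\ne0$. Half of the bottom cubes, rescaled to unit size, contain the tetrahedra $T=ABCP$, $T_0=ABPP'$ and $T'=ABC'P'$, where
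\[
A=(0,0,0),\quad B=(1,1,0),\quad C=(1,0,0),\quad C'=(0,1,0),\quad P=C+e_3,\quad P'=C'+e_3 .
\]
Here $T$ and $T'$ are split using the barycenters $O$ and $O'$ of their bottom faces. Let $\E_*$ be spanned by the edge $AB$ and the eight edges issuing from $O$ and $O'$. Let $Z_*$ be the space of piecewise constant $H(\dv)$ fields on $T\cup T_0\cup T'$ with zero normal component on the bottom.

\emph{Claim: some $\tau\in\E_*$ satisfies $(q,w_\tau)\ne0$ and $(v,\curl w_\tau)=0$ for all $v\in Z_*$.} Otherwise, by linear algebra, there is $v\in Z_*$ with
\begin{equation}\label{fred}
(v,\curl w_\tau)=(q,w_\tau)\qquad\forall\tau\in\E_* .
\end{equation}
On $T$, such fields have six fluxes subject to three independent constraints. Hence $v=b+\gamma\curl w_{OP}$ on $T$, with $b$ a horizontal constant and $\gamma\in\R$.

We have $w_{OP}=2\lambda_Oe_3-\nabla(\lambda_O\lambda_P)$, and $\lambda_O\lambda_P=0$ on $\partial T$. So $(q,w_{OP})=0=(b,\curl w_{OP})$. Testing \eqref{fred} with $OP$ gives $\gamma=0$.

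For a bottom edge $e$, Green's formula and the expression of $\int_cw_e$ give
\begin{equation}\label{quarter}
(b,\curl w_e)=(b\times\nu)\cdot\int_{x_3=0}w_e,\qquad(q,w_e)_{T\cup T'}=\tfrac14\,q\cdot\int_{x_3=0}w_e .
\end{equation}
For $e=OA$ and $e=OB$, the horizontal part of $\int_{x_3=0}w_e$ is a nonzero vector normal to $BC$ and to $AC$, respectively. Testing \eqref{fred} with these two edges gives $b\times\nu=q/4$. The same argument applies on $T'$, so $v=b$ on $T\cup T'$.

On $T_0$, normal continuity across $ABP$ and $ABP'$ forces $v-b$ to be parallel to $AB$. There $\curl w_{AB}=2\nabla\lambda_A\times\nabla\lambda_B$ is parallel to $PP'$, which is orthogonal to $AB$. With \eqref{quarter}, we get
\[
(v,\curl w_{AB})=(b,\curl w_{AB})=(q,w_{AB})_{T\cup T'} .
\]
Then \eqref{fred} requires $(q,w_{AB})_{T_0}=0$. But this number equals $\frac14|T_0|\,q\cdot(1,1,0)\ne0$. The claim is proved.

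Scale this $\tau$ back to any of the cubes in question, with $\tn\tau=1$. Then $|(q,w_\tau)|\simeq h^{3/2}$, whereas $\aE(\omega_h,\tau)=\aF(u_h,\CURL\tau)=0$. If the cube lies in a small fixed neighborhood of $x_0$, continuity of $\omega$ gives $|(\pi\omega,w_\tau)|\gtrsim h^{3/2}$ as well. Since
\[
(\pi\omega,w_\tau)=\sum_c\tau\cdot H^c_\E\big(\RE(\pi\omega|_c)-\omega_h\big),
\]
the cube contributes $\gtrsim h^3$ to $\Err_\omega^2$. There are $\gtrsim h^{-2}$ such cubes.
\end{proof}

The proof does not use the momentum equation, so no other discretization of the load can help. The Whitney mass matrices are classical Hodge operators. Hence the exponent $\frac12$ is also sharp for the lowest-order N\'ed\'elec--Raviart--Thomas method.

\section{Extensions}\label{sec:ext}

\subsection{Mixed boundary conditions}

Let $\Gamma_w$ be a union of some of the polygons $\Gamma_j$, resolved by the mesh. Assume that $\Gamma_p=\pO\setminus\Gamma_w$ is nonempty and lies in one connected component of $\pO$. We impose
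\[
u=0\ \text{ on }\Gamma_w,\qquad u\times\nu=0\ \text{ and }\ p=0\ \text{ on }\Gamma_p .
\]
In \eqref{scheme}, $\F_0$ now consists of the fluxes that vanish on $\Gamma_w$, and the mean of $p_h$ is free. The distance $d$ and the index $j(c)$ refer to $\Gamma_w$. If $\Gamma_w=\emptyset$, we set $d=1$ and $N_c=0$; the boundary conditions are then the natural ones for the cell-based schemes of \cite{BE15}.

\begin{theorem}\label{thm:mixed}
With wall-adapted operators, the scheme has a unique solution. If $u\in H^2(\Omega)^3$, $\curl\omega\in H^1(\Omega)^3$ and $p\in H^1(\Omega)$, then
\[
\Err\lesssim h\big(\|u\|_{H^2}+\|\curl\omega\|_{H^1}\big).
\]
\end{theorem}

\begin{proof}
For $v\in\Z$, the field $Lv$ has zero net flux through each component of $\pO$. By \cite[Lemma 3.5]{ABDG}, $Lv=\curl y$ with $\|y\|_{H^1}\lesssim\|Lv\|$. Then \eqref{edge} gives
\begin{equation}\label{poin2}
\aF(v,v)=\aE(\K v,\RE y)\lesssim\tn{\K v}\,\tn v .
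\end{equation}
This is the Poincar\'e inequality. Since $\DIV$ maps $\F_0$ onto all cell arrays, the scheme is well posed. Lemma~\ref{lem:cacc} holds for weights that vanish on $\Gamma_w$, so Lemma~\ref{lem:err} holds too.

Let $\eta$ be the right-hand side of the theorem. Take $\hw=\RE\omega$ and $\widehat u=\RF u$. As $u\times\nu=0$ on all of $\pO$, we may repeat the proof of \eqref{c1} with $y=u$ and $\xi=\omega$. By \eqref{edge}, the trace inequality and the embedding $H^2\subset C^0$, it gives \eqref{c1} with $\kappa_c=h_c\|\nabla^2u\|_c+h_c^2\|\nabla\curl\omega\|_c$. Lemma~\ref{lem:hardy} gives $W\lesssim\eta$ as before. For $v\in\F_0$, integrating $(\nabla p,Lv)$ by parts and using \eqref{La}, we find
\begin{equation}\label{res}
\aF(\CURL\eps,v)-(p_h-\pi p,\dv Lv)=(\curl\omega,Lv)-\aF(\RF\curl\omega,v)=O(\eta\tn v).
\end{equation}
So \eqref{hyp} holds up to a constant, and the bounds on the vorticity and the velocity follow.

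For the pressure, fix a smooth field $z_1$, supported near an interior point of a flat part of $\Gamma_p$ and normal to it, with $\int_\Omega\dv z_1=1$. Write $p_h-\pi p=\dv z$, where $z=z_0+\gamma z_1$, $z_0\in H^1_0(\Omega)^3$ and $\|\nabla z_0\|+|\gamma|\lesssim\|p_h-\pi p\|$. The version of \eqref{c1} just proved, applied to $z_1$, gives $|\aF(\RF z_1,\CURL\eps)|\lesssim\tn\eps$. Use \eqref{c2} for $z_0$, and take $v=\RF z$ in \eqref{res}.
\end{proof}

\subsection{Higher order on tetrahedral meshes}

Return to \eqref{stokes}, on a shape-regular tetrahedral mesh, and let $k\ge2$. Constants may now depend on $k$. Let $\E$ be the N\'ed\'elec space with local shape $\mathcal P_{k-1}^3+x\times\mathcal P_{k-1}^3$. Let $\F_0$ be the Raviart--Thomas space with local shape $\mathcal P_{k-1}^3+x\mathcal P_{k-1}$ and zero normal trace. The pressure is piecewise in $\mathcal P_{k-1}$. We write $I_\E$ and $I_\F$ for the canonical interpolants, $\pi^m$ for the $L^2$ projection onto piecewise $\mathcal P_m$, and $\pi^\perp=1-\pi^{k-2}$. In \eqref{scheme}, take $\CURL=\curl$, $L=\mathrm{id}$ and $\aF=(\cdot,\cdot)$. The norms $\tn\cdot_c$ are $L^2(c)$ norms.

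Identify a tensor of $m$-th derivatives with the homogeneous polynomial of degree $m$ that has these derivatives. Consider the homogeneous solenoidal fields of degree $k$ that vanish on the plane $\nu_j^\perp$. The curl is injective on them, since a harmonic polynomial with zero Cauchy data on a plane is zero. Fix a linear left inverse $\mathcal N_j$, defined on all homogeneous fields of degree $k-1$. On each cell, set
\[
\mathcal B\sigma=(1-I_\F)\,\mathcal N_{j(c)}\big(\pi^0\nabla^{k-1}\sigma\big),
\]
and define
\[
\aE(\sigma,\tau)=(\sigma,\tau)-(\mathcal B\sigma,\curl\tau)-(\mathcal B\tau,\curl\sigma)+\gamma\sum_ch_c^2(\pi^\perp\curl\sigma,\pi^\perp\curl\tau)_c .
\]
For $\sigma\in\E$ we have $\|\mathcal B\sigma\|_c\lesssim h_c\|\sigma\|_c$. Also $\mathcal B\sigma$ is orthogonal to $\mathcal P_{k-2}^3$ on $c$, by the interior degrees of freedom of $I_\F$. Young's inequality then shows that $\aE(\tau,\tau)\simeq\|\tau\|^2$, once $\gamma$ is fixed large enough independently of $h$.

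\begin{theorem}\label{thm:high}
For such $\gamma$, the scheme has a unique solution. If $u\in H^{k+1}(\Omega)^3$ and $\curl\omega\in H^k(\Omega)^3$, then
\[
\|\omega-\omega_h\|+\|u-u_h\|+\|\pi^{k-1}p-p_h\|\lesssim h^k\big(\|u\|_{H^{k+1}}+\|\curl\omega\|_{H^k}\big).
\]
\end{theorem}

\begin{proof}
The Poincar\'e inequality follows as in \eqref{poin2}, since $I_\E$ satisfies the analogue of \eqref{edge}. Well-posedness follows from it.

For the Caccioppoli inequality, let $\varphi$ be the piecewise affine interpolant of $d$, so that $\varphi_c\simeq\rho_c$. Test with $v=\curl I_\E(\varphi^2\tau)\in\Z$. We have $\|I_\E((\varphi^2-\varphi_c^2)\tau)\|_c\lesssim h_c\varphi_c\|\tau\|_c$, so the proof of Lemma~\ref{lem:cacc} applies. Hence Lemma~\ref{lem:err} holds.

Let $\eta$ be the right-hand side of the theorem, and take $\hw=I_\E\omega$ and $\widehat u=I_\F u$. Since $(u,\curl\tau)=(\omega,\tau)$,
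\[
\Theta(\tau)=(\omega-\hw,\tau)-(u-I_\F u-\mathcal B\hw,\curl\tau)+\sum_c\big(\pi^\perp\curl\hw,\ \mathcal B\tau-\gamma h_c^2\pi^\perp\curl\tau\big)_c .
\]
The first and last terms are $O(\eta\|\tau\|)$, because $\|\pi^\perp\curl\hw\|_c\lesssim h_c^{k-1}|\omega|_{H^k(c)}$.

For the middle term, let $G_j=\nabla^ku-\mathcal N_j\nabla^{k-1}\omega$. At almost every point of $\Gamma_j$, the polynomial identified with $\nabla^ku$ is solenoidal, vanishes on $\nu_j^\perp$, and has curl $\nabla^{k-1}\omega$. So $G_j$ is an $H^1$ field that vanishes on $\Gamma_j$. On $c$, compare $u$ with a polynomial of degree $k$ whose derivatives of order at most $k$ have the same means as those of $u$. The operator $1-I_\F$ annihilates $\mathcal P_{k-1}^3$, and $\|\nabla^{k-1}(\omega-\hw)\|_c\lesssim h_c|\omega|_{H^k(c)}$. Therefore
\[
\|u-I_\F u-\mathcal B\hw\|_c\lesssim h_c^{k+1}|u|_{H^{k+1}(c)}+h_c^k\|G_{j(c)}\|_c .
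\]
By \eqref{weights} and Lemma~\ref{lem:hardy}, $\sum_c\rho_c^{-2}\|G_{j(c)}\|_c^2\lesssim\|u\|_{H^{k+1}}^2$. This gives the first condition in \eqref{hyp}, up to a constant.

The second condition follows from the Poincar\'e inequality and the identity
\[
(\curl\eps,v)-(p_h-\pi^{k-1}p,\dv v)=(\curl\omega-I_\F\curl\omega,v)\qquad\forall v\in\F_0 .
\]
Lemma~\ref{lem:err} and the interpolation estimates now bound the vorticity and velocity errors.

For the pressure, take $v=I_\F z$ in this identity, with $z\in H^1_0(\Omega)^3$, $\dv z=p_h-\pi^{k-1}p$ and $\|\nabla z\|\lesssim\|\dv z\|$. Then use
\[
(\curl\eps,I_\F z)=(\curl\eps,I_\F z-z)+(\eps,\curl z)=O(\|\eps\|\,\|\nabla z\|).\qedhere
\]
\end{proof}

\section{Conclusions}

Under the no-slip condition, cell-based CDO schemes are stable on every Lipschitz polyhedron, and their velocity is first-order accurate for every load in $L^2$. The half order lost on the vorticity cannot be avoided by any choice of classical Hodge operators. It is recovered by making the two commutators cancel on shear flows along the nearest wall. This changes only the cell matrices of the edge Hodge operator, and first-order convergence then requires only $u\in H^2$.

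Several questions remain. The two extensions assume one more derivative than the minimal regularity, through the condition on $\curl\omega$. We have not treated vertex-based pressure schemes or nonhomogeneous boundary data, and we report no numerical experiments.

\begin{thebibliography}{99}\small
\bibitem{AB} M.~Amara, C.~Bernardi, Convergence of a finite element discretization of the Navier--Stokes equations in vorticity and stream function formulation, \emph{M2AN} 33 (1999), 1033--1056.
\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, V.~Girault, Vector potentials in three-dimensional non-smooth domains, \emph{Math. Methods Appl. Sci.} 21 (1998), 823--864.
\bibitem{AFG} D.~N.~Arnold, R.~S.~Falk, J.~Gopalakrishnan, Mixed finite element approximation of the vector Laplacian with Dirichlet boundary conditions, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1250024.
\bibitem{BDDD} L.~Beir\~ao da Veiga, F.~Dassi, D.~A.~Di Pietro, J.~Droniou, Arbitrary-order pressure-robust DDR and VEM methods for the Stokes problem on polyhedral meshes, \emph{Comput. Methods Appl. Mech. Engrg.} 397 (2022), 115061.
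\bibitem{BE14} J.~Bonelle, A.~Ern, Analysis of Compatible Discrete Operator schemes for elliptic problems on polyhedral meshes, \emph{ESAIM: M2AN} 48 (2014), 553--581.
\bibitem{BE15} J.~Bonelle, A.~Ern, Analysis of Compatible Discrete Operator schemes for the Stokes equations on polyhedral meshes, \emph{IMA J. Numer. Anal.} 35 (2015), 1672--1697.
\bibitem{BTZ} W.~M.~Boon, W.~Tonnon, E.~Zampa, H(curl)-based approximation of the Stokes problem with weakly enforced no-slip boundary conditions, arXiv:2508.02861.
\bibitem{CDL} T.~Chaumont-Frelet, J.~Droniou, S.~Lemaire, Commuting quasi-interpolators and Maxwell compactness for a polytopal de Rham complex, arXiv:2510.18835.
\bibitem{DDHP} D.~A.~Di Pietro, J.~Droniou, M.~Hanot, S.~Pitassi, Sobolev inequalities for the Discrete de Rham complex and an application to the Navier--Stokes equations, arXiv:2611.13164.
\bibitem{DL} D.~A.~Di Pietro, S.~Lemaire, An extension of the Crouzeix--Raviart space to general meshes with application to quasi-incompressible linear elasticity and Stokes flow, \emph{Math. Comp.} 84 (2015), 1--31.
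\bibitem{DSS} F.~Dubois, M.~Sala\"un, S.~Salmon, Discrete harmonics for stream function-vorticity Stokes problem, \emph{Numer. Math.} 92 (2002), 711--742.
\bibitem{EG} A.~Ern, J.-L.~Guermond, Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes, \emph{Comput. Methods Appl. Math.} 16 (2016), 51--75.
\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{Haj} P.~Haj\l asz, Pointwise Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 127 (1999), 417--423.
\bibitem{HYY} R.~Hiptmair, P.~Yu, T.~Yu, A mixed finite element method for the Dirichlet vector Laplacian in three dimensions, arXiv:2603.14026.
\bibitem{Linke} A.~Linke, On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime, \emph{Comput. Methods Appl. Mech. Engrg.} 268 (2014), 782--800.
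\bibitem{MW} M.~Mitrea, M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344, 2012.
\bibitem{SZ} L.~R.~Scott, S.~Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, \emph{Math. Comp.} 54 (1990), 483--493.
\bibitem{Thom} A.~Thom, The flow past circular cylinders at low speeds, \emph{Proc. Roy. Soc. London A} 141 (1933), 651--669.
\end{thebibliography}

\end{document}
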